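\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Reg}{\mathrm{Reg}}

\title{Fast Rates in Polynomial Time for Online Max-Cut and Synchronization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that interactions between $n$ nodes are revealed one at a time, and that we wish to
predict them as well as the best partition of the nodes into two groups. Under the logarithmic
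loss, the Bayes mixture over all partitions has regret of order $n$, but it takes exponential time.
Known polynomial-time methods guarantee a regret of order $\sqrt{nT}\wedge n^2$ after $T$ rounds.
We close this gap with a deterministic polynomial-time forecaster whose regret is at most $3n$,
for every horizon and for arbitrary pairs, outcomes and likelihoods. We also obtain regret of
order $n\log(2+T/n)$ for synchronization over a fixed finite or orthogonal group, and for block
models with distinct connection probabilities in each row. These bounds yield tractable estimators
that satisfy oracle inequalities with leading constant one under arbitrary, unknown sampling
probabilities.
\end{abstract}

\section{Introduction}

Many models of network data attach a hidden label to each node, and let the interaction between
two nodes depend on their labels. Signed social networks, stochastic block models and the
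synchronization of camera orientations are all of this form. Finding the labels that fit the data
best is NP-hard in general, since it contains the maximum cut problem. However, the labels are
often of interest only because they help to predict new interactions, and prediction can be easier
than fitting.

Hazan, Kale and Shalev-Shwartz \cite{HKS} made this precise with the \emph{online max-cut}
problem. A forecaster is shown pairs of nodes, guesses a sign for each pair, and is compared with
the best cut in hindsight. They gave a polynomial-time forecaster with regret
$O(\sqrt{nT\log n})$ for $n$ nodes and $T$ rounds. Christiano \cite{Chr} removed the logarithm
and treated $k$ labels, under the name of online local learning. Awasthi, Charikar, Lai and
Risteski \cite{ACLR} sharpened his bound to $O(\sqrt{nkT})$; see also \cite{MHT}. For linear
losses, the dependence on $n$ and $T$ is optimal.

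For the logarithmic and quadratic losses, much more is possible. Exponential weights over the
$2^n$ labelings has regret $O(n)$, whatever the horizon \cite{Vovk,CBL}. We know of only two
polynomial-time guarantees for these losses. When the loss is Lipschitz, one can linearize it and
use the above methods, which gives $O(\sqrt{nT})$. One can also treat each pair separately, which
gives $O(n^2)$. When every pair is seen once, this leaves a gap between $n$ and $n^{3/2}$.
Christiano \cite{ChrOpen} asked how generally prediction remains tractable when fitting is not.
We consider this question for fast rates, where to our knowledge it was unresolved even for cuts.

Fast rates in polynomial time are known under stochastic assumptions. Spectral methods attain them,
up to logarithms, when the pairs are sampled uniformly \cite{KLT}. For a fixed graph and
independent noise, the semi-random algorithms of \cite{MMV,GHKM} return a labeling and have
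guarantees with an additive term $n\operatorname{polylog}(n)$. These results do not cover
adversarial outcomes on adaptively chosen pairs.

We show that for cuts there is no computational gap: a semidefinite program reproduces the
guarantee of the Bayes mixture, with $3n$ in place of $n\log 2$. The relaxation has dimension of
order $n^2$, so the usual dimension-dependent bounds for exp-concave losses are of no help.
Instead, we prove that a matrix regularizer with range $O(n)$ has a Bregman divergence that
dominates the Kullback--Leibler divergence between the marginals of \emph{every} pair. This
property of the entropy is all that the analysis of the Bayes mixture requires. With more labels
we use a different argument, in which the cost of each update is paid by the gap in Jensen's
inequality.

Several ingredients come from earlier work. Regularized semidefinite relaxations were used for
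these problems in \cite{HKS,Chr}. The regularizer $\tr X^{1/2}$ is taken from Allen-Zhu, Liao and
Orecchia \cite{ALO}, and the log-determinant was proposed as a substitute for entropy in
\cite{WJ,Chr}. The idea of replacing the Kullback--Leibler divergence by another Bregman
divergence in Vovk's aggregating algorithm appears in \cite{RFWM}, and a matrix version of Bayes'
rule in \cite{WK}. Our contribution lies in the one-step inequalities of Lemmas \ref{lem:key},
\ref{lem:step} and \ref{lem:orth}, and in the regret bounds that they imply.

\subsection{Sequential prediction model}\label{sec:model}

There are $n\ge2$ nodes and $k\ge2$ labels. A \emph{channel} $W$ assigns to each pair of labels
$(a,b)$ a distribution $W(\cdot\,|\,a,b)$ on a finite set of outcomes. At round $t$, the
forecaster receives two distinct nodes $i_t,j_t$ and a channel $W_t$. It announces a distribution
$q_t$, and then observes an outcome $y_t$. Its regret is
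\[
\Reg_T=\max_{x\in[k]^n}\sum_{t=1}^T\log\frac{W_t(y_t\,|\,x_{i_t},x_{j_t})}{q_t(y_t)} .
\]
We make no probabilistic assumption. The pairs, channels and outcomes may depend on all earlier
forecasts, and pairs may be repeated.

In online max-cut, the labels are $\pm1$ and the channel depends only on the product $\sigma=ab$.
We then write it $W_t(\cdot\,|\,\sigma)$. This covers noisy parities as well as the planted
two-community model.

\subsection{Synchronization model}

In synchronization, the labels belong to a group, and each outcome is a corrupted version of the
ratio of two labels. For a finite group of order $k$, the standard example is the channel
\begin{equation}\label{eq:potts}
W(y\,|\,a,b)=\frac{1-\theta}{k}+\theta\,\mathbf 1\{y=ab^{-1}\},\qquad 0<\theta<1 .
\end{equation}
For the orthogonal group $O(d)$ we use the quadratic loss. Given $(i_t,j_t)$, the forecaster
announces a $d\times d$ matrix $\widehat Z_t$, observes a $d\times d$ matrix $O_t$, and pays
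$\|O_t-\widehat Z_t\|_F^2$. It is compared with the predictions $x_{i_t}x_{j_t}^\top$, for
$x\in O(d)^n$.

\subsection{Outline of the paper}

Section \ref{sec:cuts} describes the forecaster for cuts and states our main result, Theorem
\ref{thm:cut}, together with its consequences for other losses. Section \ref{sec:more} treats
$k$ labels (Theorem \ref{thm:k}) and the orthogonal group (Theorem \ref{thm:orth}). It also
identifies channels for which our relaxation cannot give a fast rate, and derives oracle
inequalities for partially observed networks. All proofs are in Section \ref{sec:proofs}.

\subsection{Notations}

\begin{itemize}
\item We write $[k]=\{1,\dots,k\}$. Logarithms are natural.
\item $\cK(p,p')$ is the Kullback--Leibler divergence between two distributions. We identify a
number in $[0,1]$ with the corresponding Bernoulli distribution.
\item For matrices, $\langle A,B\rangle=\tr(A^\top B)$ and $\sym(A)=(A+A^\top)/2$. The Frobenius
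and operator norms are $\|\cdot\|_F$ and $\|\cdot\|_\op$, and $\preceq$ is the semidefinite order.
\item For a vector $u$ and $Y\succeq0$, $|u|$ is the Euclidean norm and $|u|_Y=(u^\top Yu)^{1/2}$.
\item A forecaster runs in \emph{polynomial time} if round $t$ takes time polynomial in $n$, $t$
and the size of the data received so far. Numerical accuracy is governed by $\delta_t=1/(8t^2)$.
Note that $\sum_{t\ge1}4\delta_t<1$.
\end{itemize}

\section{Optimal regret for online max-cut}\label{sec:cuts}

\subsection{A semidefinite substitute for the posterior}\label{sec:algo}

We state the result in a form that does not refer to outcomes. At round $t$, after seeing
$(i_t,j_t)$, the algorithm announces a distribution $\pi_t$ on $\{-1,1\}$, which plays the role of
the posterior law of $x_{i_t}x_{j_t}$. It then receives a likelihood
$L_t:\{-1,1\}\to[0,\infty)$, not identically zero.

Let $\cE$ be the set of $n\times n$ positive semidefinite matrices with unit diagonal. For
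$X\in\cE$ and $i\ne j$, define a distribution on $\{-1,1\}$ by
$p^X_{ij}(\sigma)=(1+\sigma X_{ij})/2$, and write $p_t^X=p^X_{i_tj_t}$. The algorithm rescales each
likelihood so that $\max_\sigma L_t(\sigma)=1$, and chooses rational numbers $l_t(\sigma)$ such
that
\begin{equation}\label{eq:round}
L_t(\sigma)+\delta_t/2\le e^{l_t(\sigma)}\le L_t(\sigma)+\delta_t .
\end{equation}
This only requires $L_t$ to accuracy of order $\delta_t$. Consider the concave function
\[
F_t(X)=\sum_{s=1}^t\sum_{\sigma}p_s^X(\sigma)\,l_s(\sigma)+2\sqrt2\,\tr X^{1/2}.
\]
At round $t$, the algorithm finds $\widehat X_t\in\cE$ with
$F_{t-1}(\widehat X_t)\ge\max_\cE F_{t-1}-\delta_t^2$, and announces
\begin{equation}\label{eq:pi}
\pi_t(\sigma)=\frac{p_t^{\widehat X_t}(\sigma)+2\delta_t}{1+4\delta_t}.
\end{equation}
It has no tuning parameter and does not use the horizon.

\subsection{Upper bound on the regret}

\begin{thm}\label{thm:cut}
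The algorithm \eqref{eq:pi} is deterministic and runs in polynomial time. For every $T$, every
sequence of pairs and likelihoods, and every $x\in\{-1,1\}^n$,
\[
\prod_{t=1}^T\ \sum_{\sigma}\pi_t(\sigma)L_t(\sigma)\ \ge\ e^{-3n}\prod_{t=1}^TL_t(x_{i_t}x_{j_t}).
\]
In particular, in online max-cut the forecaster
$q_t=\sum_\sigma\pi_t(\sigma)W_t(\cdot\,|\,\sigma)$, run with $L_t(\sigma)=W_t(y_t\,|\,\sigma)$,
satisfies $\Reg_T\le3n$.
\end{thm}

\begin{remark}
The bound is optimal up to the constant, even with unlimited computation. Reveal the edges of a
spanning tree through the noiseless channel $y=\sigma$, and always choose the sign that the
forecaster finds less likely. Some cut fits these signs perfectly, so $\Reg_{n-1}\ge(n-1)\log2$.
\end{remark}

\begin{remark}
A product of at most $r$ labels is a product of two monomials of degree at most
$\lceil r/2\rceil$. Taking these monomials as nodes, we get regret at most
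$3\sum_{l\le\lceil r/2\rceil}\binom nl$ for channels that depend on a parity of at most $r$ labels.
\end{remark}

\subsection{Other losses}

A loss $\ell$ is \emph{$\eta$-mixable} if, for any predictions $f(\sigma)$ and probability weights
$\pi(\sigma)$, some prediction $\widehat f$ satisfies
$e^{-\eta\ell(\widehat f,y)}\ge\sum_\sigma\pi(\sigma)e^{-\eta\ell(f(\sigma),y)}$ for all $y$
\cite{Vovk}. For instance, the quadratic loss on $[0,1]$ is $2$-mixable. We assume that $\ell$ and
$\widehat f$ can be computed efficiently.

\begin{cor}\label{cor:losses}
Each of the following guarantees can be achieved in polynomial time, for all $T$.
\begin{enumerate}
\item[(i)] If the loss is $\eta$-mixable and the cut $x$ predicts $f(x_{i_t}x_{j_t})$, the regret
with respect to the best cut is at most $3n/\eta$.
\item[(ii)] Suppose that the forecaster guesses a sign $y_t$, pays $1$ for a wrong guess, and may
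abstain at a price $c\in[0,1/2)$. For every sequence, its expected loss exceeds the number of
mistakes of the best cut by at most $3n/(1-2c)$.
\item[(iii)] Suppose that the signs $y_t$ are random and that, for some fixed cut $x^*$ and some
known $\theta\in(0,1)$, $\E[y_tx^*_{i_t}x^*_{j_t}\mid\text{past},i_t,j_t]\ge\theta$. Then the
products $x^*_{i_t}x^*_{j_t}$ are predicted with at most $12n/\theta^2$ errors in expectation.
\end{enumerate}
\end{cor}

Part (ii) uses the randomization of Neu and Zhivotovskiy \cite{NZ}. Their forecaster has regret
of the same order, but it would maintain a weight for each cut. In part (iii), both the pairs and
the noise levels may be chosen adaptively.

\section{Larger label sets and missing observations}\label{sec:more}

\subsection{Identifiable channels}\label{sec:k}

We call a channel with positive entries \emph{identifiable} if, for each $a$, the $k$
distributions $W(\cdot\,|\,a,b)$, $b\in[k]$, are distinct. Thus one label and the law of the
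outcome determine the other label. To quantify this, let $W_-(y)$ and $W_+(y)$ be the minimum and
the maximum of $W(y\,|\,a,b)$ over $(a,b)$, and set
\[
h^2=\min_{a,\,b\ne b'}\sum_yW_-(y)\log^2\frac{W(y|a,b)}{W(y|a,b')},\qquad
H^2=\max_{a,\,b\ne b'}\sum_yW_+(y)\log^2\frac{W(y|a,b)}{W(y|a,b')} .
\]
We assume that, for some known $B$ and $\kappa\ge1$, every channel $W_t$ is identifiable and
satisfies
\begin{equation}\label{eq:cond}
\max_y\log\frac{W_+(y)}{W_-(y)}\le B,\qquad H^2\le\kappa h^2 .
\end{equation}
For a fixed identifiable channel, such constants always exist. For \eqref{eq:potts}, one can take
$\kappa=e^B=1+k\theta/(1-\theta)$.

We use the basic semidefinite relaxation. Let $N=1+n(k-1)$, and denote the canonical basis of
$\R^N$ by $f_0$ and $f_{ia}$, for $i\in[n]$ and $a<k$. Set $f_{ik}=f_0-\sum_{a<k}f_{ia}$ and
\[
\cM=\Big\{X\succeq0:\ f_0^\top Xf_0=1,\quad f_{ia}^\top Xf_{ib}=0\ \ (a\ne b),\quad
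f_{ia}^\top Xf_{jb}\ge0\ \ (i\ne j)\Big\}.
\]
For $X\in\cM$, the numbers $\mu^X_{ij}(a,b)=f_{ia}^\top Xf_{jb}$ form a distribution on $[k]^2$,
whose first marginal is $\mu_i^X(a)=f_{ia}^\top Xf_0=f_{ia}^\top Xf_{ia}$. A labeling $x$
corresponds to $X^x=g(x)g(x)^\top\in\cM$, where $g(x)$ is defined by $f_0^\top g(x)=1$ and
$f_{ia}^\top g(x)=\mathbf 1\{x_i=a\}$. We extend the log-likelihood linearly to $\cM$ by
\[
\ell_t(X,y)=\sum_{a,b}\mu^X_{i_tj_t}(a,b)\log W_t(y\,|\,a,b).
\]
With $\lambda=36k\kappa(2+B)^2$, the forecaster announces
\begin{equation}\label{eq:qk}
q_t(y)\propto e^{\Phi_t(y)},\qquad
\Phi_t(y)=\max_{X\in\cM}\Big\{\sum_{s<t}\ell_s(X,y_s)+\ell_t(X,y)+\lambda\log\det X\Big\},
\end{equation}
where each weight $e^{\Phi_t(y)}$ is computed up to a factor $e^{\pm\delta_t}$. We bound the
regret with respect to the whole relaxation,
\[
\overline{\Reg}_T=\max_{X\in\cM}\sum_{t=1}^T\big(\ell_t(X,y_t)-\log q_t(y_t)\big)\ \ge\ \Reg_T .
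\]

\begin{thm}\label{thm:k}
Under \eqref{eq:cond}, the forecaster \eqref{eq:qk} runs in polynomial time and, for every $T$,
\[
\overline{\Reg}_T\le36\,\kappa\,(2+B)^2\,k^2\,n\,\log\big(ek(1+T/n)\big).
\]
\end{thm}

Some condition on the channel is needed for such a bound.

\begin{prp}\label{prp:lower}
Let $W$ be a channel with positive entries such that, for some labels $a,a',b,b'$,
\[
W(\cdot\,|\,a,b')=W(\cdot\,|\,a',b)=W(\cdot\,|\,a',b')\ne W(\cdot\,|\,a,b).
\]
There exists $c>0$ such that, for all large even $n$ and $T=n^2/4$, every forecaster has
$\overline{\Reg}_T\ge c\sqrt{nT}$ on some sequence with $W_t=W$.
\end{prp}

This applies to the planted partition model with $k\ge3$, by taking $(a,b,a',b')=(1,1,2,3)$.
It is a limitation of the relaxation $\cM$, and not a computational lower bound on $\Reg_T$.

\subsection{Orthogonal synchronization}

Let $\cE_d$ be the set of $nd\times nd$ positive semidefinite matrices whose $d\times d$ blocks
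$X_{ij}$ satisfy $X_{ii}=I_d$. Assume that $\|O_t\|_\op\le M$ for a known $M\ge1$. Let $X_t$
maximize
\[
2\sum_{s<t}\langle O_s,X_{i_sj_s}\rangle+8M^2\log\det X
\]
over $\cE_d$. We take for $\widehat Z_t$ the block $(i_t,j_t)$ of a matrix of $\cE_d$ within
Frobenius distance $\delta_t/(4M\sqrt d)$ of $X_t$.

\begin{thm}\label{thm:orth}
This forecaster runs in polynomial time and, for every $T$ and every $x\in O(d)^n$,
\[
\sum_{t=1}^T\|O_t-\widehat Z_t\|_F^2\le\sum_{t=1}^T\|O_t-x_{i_t}x_{j_t}^\top\|_F^2
+8M^2nd\,\log\big(e(1+T/n)\big).
\]
\end{thm}

\subsection{Oracle inequalities under missing observations}\label{sec:oracle}

We now consider the sampling model of Gaucher and Klopp \cite{GK}. For $i<j$, the edges
$A_{ij}\sim\mathrm{Bernoulli}(\Theta^*_{ij})$ and the indicators
$S_{ij}\sim\mathrm{Bernoulli}(\Pi_{ij})$ are all independent, and $A_{ij}$ is observed when
$S_{ij}=1$. Both $\Theta^*$ and $\Pi$ are arbitrary and unknown. Write
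\[
\cK_\Pi(\Theta,\Theta')=\sum_{i<j}\Pi_{ij}\cK(\Theta_{ij},\Theta'_{ij}),\qquad
\|\Theta\|_\Pi^2=\sum_{i<j}\Pi_{ij}\Theta_{ij}^2 .
\]
Let $\cB$ be the set of matrices that take one value in $[0,1]$ within the two sides of some cut,
and one value across it. For $\rho\le1/2$, let $\cB_k(\rho,\gamma,\Delta)$ be the set of matrices
$\Theta_{ij}=\rho Q_{x_ix_j}$, where $x\in[k]^n$, $Q\in[\gamma,1]^{k\times k}$ is symmetric, and
the entries in each row of $Q$ differ by at least $\Delta$.

\begin{cor}\label{cor:oracle}
(i) There is a polynomial-time estimator such that, for all $\Theta^*$ and $\Pi$,
\[
\E\,\cK_\Pi(\Theta^*,\widehat\Theta)\le\inf_{\Theta\in\cB}\cK_\Pi(\Theta^*,\Theta)+6n .
\]
(ii) Fix $k$ and $\gamma,\Delta>0$. Given $\rho$, there is a polynomial-time estimator for which
the same inequality holds with $\cB_k(\rho,\gamma,\Delta)$ in place of $\cB$ and $Cn\log n$ in
place of $6n$. The constant $C$ depends only on $k$, $\gamma$ and $\Delta$.
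\end{cor}

To pass to the quadratic risk, we use the following inequality from \cite{GK}:
\[
\|\Theta-\Theta'\|_\Pi^2\le8\rho\,\cK_\Pi(\Theta,\Theta')\quad
\text{if the entries of $\Theta$ and $\Theta'$ are at most $\rho$.}
\]
If the entries of $\Theta^*$ are at most $\rho$, truncating $\widehat\Theta$ at $\rho$ does not
increase $\cK_\Pi(\Theta^*,\widehat\Theta)$. For $\Theta^*\in\cB$, we obtain
$\E\|\Theta^*-\widehat\Theta\wedge\rho\|^2_\Pi\le48\rho n$. This is the minimax order for
two-block models under uniform sampling at rate $p\ge1/(n\rho)$ \cite{GLMZ}. The oracle inequality
of \cite{GK} covers all $k$-block matrices, but it concerns a maximum likelihood estimator defined
by a search over $k^n$ labelings. Corollary \ref{cor:oracle} covers smaller classes, in polynomial
time and with leading constant one.

\section{Conclusion}

For online max-cut, the regret of the Bayes mixture can be attained in polynomial time, up to an
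absolute constant and for every mixable loss. For synchronization and for identifiable channels,
the regret grows only logarithmically with the horizon. We have not settled the problem for all
pairwise models: channels such as those of Proposition \ref{prp:lower} would require another
method. We also do not claim that the logarithm or the dependence on $k$ in Theorem \ref{thm:k} is
optimal.

\section{Proofs}\label{sec:proofs}

All three theorems use the following observation. Let $R$ be convex, and let
\[
D_R(X,Y)=R(X)-R(Y)-\langle\nabla R(Y),X-Y\rangle
\]
be its Bregman divergence. Suppose that $F+R$ is affine, that $Y$ maximizes $F$ on a convex set,
and that $R$ is differentiable at $Y$. For $X$ in this set, $\langle\nabla F(Y),X-Y\rangle\le0$,
and therefore
\begin{equation}\label{eq:first}
F(X)\le F(Y)-D_R(X,Y).
\end{equation}
Running times are discussed in Section \ref{sec:tech}.

\subsection{Proof of Theorem \ref{thm:cut}}

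The Bregman divergence of $X\mapsto-2\tr X^{1/2}$ is
\[
D(X,Y)=\tr(Y^{-1/2}X)+\tr Y^{1/2}-2\tr X^{1/2},\qquad X\succeq0,\ Y\succ0 .
\]
The next lemma is the main step.

\begin{lem}\label{lem:key}
For all $X,Y\in\cE$ with $Y\succ0$, and all $i\ne j$, we have
$\cK(p^X_{ij},p^Y_{ij})\le\sqrt2\,D(X,Y)$.
\end{lem}

The statement of the theorem is invariant under rescaling of $L_t$, so we assume that
$\max_\sigma L_t(\sigma)=1$. Let $\Phi_t=\max_\cE F_t$, and let $X_t$ be an exact maximizer of
$F_{t-1}$.

The matrix $X_t$ is positive definite. Indeed, if $X\in\cE$ is singular, then
\[
\tr\big((1-\varepsilon)X+\varepsilon I\big)^{1/2}\ge\sqrt{1-\varepsilon}\,\tr X^{1/2}+\sqrt\varepsilon,
\]
while the affine part of $F_{t-1}$ changes by $O(\varepsilon)$. So $X$ is not a maximizer.

Write $p_t=p_t^{X_t}$. By \eqref{eq:first} and Lemma \ref{lem:key},
\begin{equation}\label{eq:drop}
F_{t-1}(X)\le\Phi_{t-1}-\cK(p_t^X,p_t)\qquad\text{for all }X\in\cE .
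\end{equation}
We add $\sum_\sigma p_t^X(\sigma)l_t(\sigma)$ to both sides and maximize over $X$. The variational
formula for the Kullback--Leibler divergence gives
\begin{equation}\label{eq:inc}
\Phi_t-\Phi_{t-1}\le\max_p\Big\{\sum_\sigma p(\sigma)l_t(\sigma)-\cK(p,p_t)\Big\}
=\log\sum_\sigma p_t(\sigma)e^{l_t(\sigma)} .
\end{equation}

Next we compare $p_t$ with $\pi_t$. Applied to $\widehat X_t$, \eqref{eq:drop} gives
$\cK(p_t^{\widehat X_t},p_t)\le\delta_t^2$. By Pinsker's inequality,
$|p_t^{\widehat X_t}(\sigma)-p_t(\sigma)|\le\delta_t$, and hence
$(1+4\delta_t)\pi_t(\sigma)\ge p_t(\sigma)+\delta_t$. Using $\sum_\sigma L_t(\sigma)\ge1$ and
\eqref{eq:round}, we get
\[
(1+4\delta_t)\sum_\sigma\pi_t(\sigma)L_t(\sigma)\ge\sum_\sigma p_t(\sigma)L_t(\sigma)+\delta_t
\ge\sum_\sigma p_t(\sigma)e^{l_t(\sigma)} .
\]
Combining this with \eqref{eq:inc} and summing over $t$ yields
\[
\sum_{t=1}^T\log\sum_\sigma\pi_t(\sigma)L_t(\sigma)\ge\Phi_T-\Phi_0-1 .
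\]
On $\cE$ we have $\tr X^{1/2}\le\sqrt{n\tr X}=n$, so $\Phi_0\le2\sqrt2\,n$. Moreover,
\[
\Phi_T\ge F_T(xx^\top)\ge\sum_{t=1}^T\log L_t(x_{i_t}x_{j_t})+2\sqrt{2n}.
\]
Since $2\sqrt2\,n+1-2\sqrt{2n}\le3n$, the theorem follows. \qed

\subsection{Proof of Lemma \ref{lem:key}}

Let $A=X^{1/2}$, $C=Y^{1/2}$, $p=p^X_{ij}$ and $p'=p^Y_{ij}$. Expanding the product shows that
\begin{equation}\label{eq:Dform}
D(X,Y)=\tr\big((A-C)C^{-1}(A-C)\big).
\end{equation}
Let $e_1,\dots,e_n$ be the canonical basis of $\R^n$. Set $b_\sigma=(e_i+\sigma e_j)/\sqrt2$, and
let $U$ be the $n\times2$ matrix with orthonormal columns $b_1,b_{-1}$. Since $X$ and $Y$ have unit
diagonal,
\[
|Ab_\sigma|^2=2p(\sigma),\qquad|Cb_\sigma|^2=2p'(\sigma),\qquad
U^\top YU=\diag\big(2p'(1),2p'(-1)\big).
\]

We first bound $C^{-1}$ from below. The matrix $C^{1/2}U(U^\top CU)^{-1}U^\top C^{1/2}$ is an
orthogonal projection, so $C^{-1}\succeq U(U^\top CU)^{-1}U^\top$. Also, $UU^\top\preceq I$ implies
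$(U^\top CU)^2\preceq U^\top YU$. The square root is operator monotone, so
$U^\top CU\preceq(U^\top YU)^{1/2}$. Taking inverses, we find
\[
C^{-1}\succeq\sum_\sigma\frac{b_\sigma b_\sigma^\top}{\sqrt{2p'(\sigma)}} .
\]
We insert this in \eqref{eq:Dform} and use
$|(A-C)b_\sigma|\ge\big||Ab_\sigma|-|Cb_\sigma|\big|$ to obtain
\begin{equation}\label{eq:Dlow}
D(X,Y)\ge\sum_\sigma\frac{|(A-C)b_\sigma|^2}{\sqrt{2p'(\sigma)}}
\ge\sqrt2\sum_\sigma\frac{\big(\sqrt{p(\sigma)}-\sqrt{p'(\sigma)}\big)^2}{\sqrt{p'(\sigma)}} .
\end{equation}

It remains to prove a scalar inequality. Let $\psi(r)=2r^2\log r-r^2+1$ for $r\ge0$. We have
$\psi(1)=0$ and $|\psi'(r)|=4r|\log r|\le4\max(1,r)\,|r-1|$. Integrating from $1$ to $r$ gives
$\psi(r)\le2\max(1,r)(r-1)^2$. Take $r_\sigma=\sqrt{p(\sigma)/p'(\sigma)}$, and note that
$\max(1,r_\sigma)\le1/\sqrt{p'(\sigma)}$. Then
\[
\cK(p,p')=\sum_\sigma p'(\sigma)\psi(r_\sigma)
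\le2\sum_\sigma\frac{\big(\sqrt{p(\sigma)}-\sqrt{p'(\sigma)}\big)^2}{\sqrt{p'(\sigma)}} .
\]
Together with \eqref{eq:Dlow}, this proves the lemma. \qed

\subsection{Proof of Corollary \ref{cor:losses}}

(i) Apply Theorem \ref{thm:cut} with $L_t(\sigma)=e^{-\eta\ell(f(\sigma),y_t)}$, and make the
prediction $\widehat f$ associated with the weights $\pi_t$.

(ii) Let $\eta=1-2c$ and $L_t(\sigma)=e^{-\eta\mathbf 1\{\sigma\ne y_t\}}$. Guess the more likely
sign under $\pi_t$ with probability $|\pi_t(1)-\pi_t(-1)|$, and abstain otherwise. With
$r=\pi_t(-y_t)$, the expected loss is $r-\eta\min(r,1-r)$. Since $e^u\le1+u+u^2$ for $|u|\le1$,
\[
-\frac1\eta\log\sum_\sigma\pi_t(\sigma)L_t(\sigma)\ge r-\eta r(1-r)\ge r-\eta\min(r,1-r).
\]
Summing over $t$ and applying Theorem \ref{thm:cut} proves the claim.

(iii) Let $L_t(\sigma)=\sqrt{1+\theta y_t\sigma}$, $\sigma_t^*=x^*_{i_t}x^*_{j_t}$ and
$r_t=\pi_t(-\sigma_t^*)$. The ratio
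\[
\xi_t=\frac{L_t(-\sigma^*_t)}{L_t(\sigma_t^*)}=\frac{1-\theta y_t\sigma_t^*}{\sqrt{1-\theta^2}}
\]
has conditional expectation at most $\sqrt{1-\theta^2}\le1-\theta^2/2$. By Theorem \ref{thm:cut},
\[
-3n\le\sum_t\log\big(1+r_t(\xi_t-1)\big)\le\sum_tr_t(\xi_t-1).
\]
Taking expectations gives $\E\sum_tr_t\le6n/\theta^2$. The more likely sign under $\pi_t$ can be
wrong only if $r_t\ge1/2$, which proves the claim. \qed

\subsection{Proof of Theorem \ref{thm:k}}

Let $D_0$ be the Bregman divergence of $-\log\det$, equal to $+\infty$ when its first argument is
singular. The following lemma replaces Lemma \ref{lem:key}.

\begin{lem}\label{lem:step}
Under \eqref{eq:cond}, for every positive definite $Y\in\cM$,
\[
\sum_y\exp\Big(\sup_{X\in\cM}\big\{\ell_t(X,y)-\lambda D_0(X,Y)\big\}\Big)\le1 .
\]
\end{lem}

Let $\bar X$ be the average of $X^x$ over all labelings. The covariance matrix of the indicators of
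$k-1$ values of a uniform label has determinant $k^{-k}$. Taking a Schur complement, we get
$\det\bar X=k^{-kn}$. In particular, the maxima in \eqref{eq:qk} are finite, and they are attained
at positive definite matrices.

Write $\Phi_t=\Phi_t(y_t)$ and $\Phi_0=\lambda\max_\cM\log\det$. Let $Y$ be the maximizer that
defines $\Phi_{t-1}$. By \eqref{eq:first} and Lemma \ref{lem:step},
$\sum_ye^{\Phi_t(y)}\le e^{\Phi_{t-1}}$. Hence $\log q_t(y_t)\ge\Phi_t-\Phi_{t-1}-2\delta_t$, and
\[
\sum_{t=1}^T\log q_t(y_t)\ge\Phi_T-\Phi_0-1 .
\]
The diagonal entries of a matrix in $\cM$ are at most $1$, so $\Phi_0\le0$ by Hadamard's
inequality.

Now fix $X\in\cM$, and let $X'=(1-\alpha)X+\alpha\bar X$ with $\alpha=n/(n+T)$. Then
$\det X'\ge\alpha^Nk^{-kn}\ge(\alpha/k)^{kn}$, and $\ell_t(X',y)\ge\ell_t(X,y)-\alpha B$. Therefore
\[
\Phi_T\ge\sum_{t=1}^T\ell_t(X,y_t)-Bn-\lambda kn\log\big(k(1+T/n)\big).
\]
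Since $Bn+1\le\lambda kn$, we conclude that
$\overline{\Reg}_T\le\lambda kn\log\big(ek(1+T/n)\big)$. \qed

\subsection{Proof of Lemma \ref{lem:step}}

We drop the index $t$, and write $\mu=\mu^Y_{ij}$ and $\mu_i=\mu_i^Y$. Set
\[
G(y)=e^{\ell(Y,y)},\qquad Z_{ab}(y)=\log\frac{W(y|a,b)}{G(y)},\qquad
\|\varphi\|_G^2=\sum_yG(y)\varphi(y)^2 .
\]
Since $G(y)$ is a geometric mean of the numbers $W(y|a,b)$, we have $W_-\le G\le W_+$ and
$|Z_{ab}|\le B$. Moreover, $\sum_{a,b}\mu(a,b)Z_{ab}(y)=0$ for every $y$. We compare both the gap
in Jensen's inequality and the cost of the update with
\[
V=\sum_{a,b}\mu(a,b)\|Z_{ab}\|_G^2 .
\]

\underline{The gap in Jensen's inequality.} For $z\ge-B$, we have $e^z\ge1+z+z^2/(2+B)$. This is
clear for $z\ge0$. For $z=-s<0$, it follows from $e^{-s}\ge(2-s)/(2+s)=1-s+s^2/(2+s)$. Therefore
\begin{equation}\label{eq:jensen}
1=\sum_yG(y)\sum_{a,b}\mu(a,b)e^{Z_{ab}(y)}\ge\sum_yG(y)+\frac V{2+B}.
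\end{equation}

\underline{A small gap nearly determines the second label.} For each $a$, let $\tau(a)$ minimize
$\|Z_{ab}\|_G$ over $b$. If $b\ne\tau(a)$, then
$h\le\|Z_{ab}-Z_{a\tau(a)}\|_G\le2\|Z_{ab}\|_G$. It follows that
\begin{equation}\label{eq:v}
v:=\mu\{(a,b):b\ne\tau(a)\}\le4V/h^2 .
\end{equation}
Define $w_b=f_{jb}-\sum_{a:\tau(a)=b}f_{ia}$. The constraints defining $\cM$ give
\[
|w_b|_Y^2=\sum_{a',b'}\mu(a',b')\big(\mathbf 1\{b'=b\}-\mathbf 1\{\tau(a')=b\}\big)^2,
\qquad\text{so that}\qquad\sum_b|w_b|_Y^2=2v .
\]

\underline{The cost of the update.} For each outcome $y$, define
\[
u_0(y)=\sum_aZ_{a\tau(a)}(y)f_{ia},\qquad
u_b(y)=\sum_a\big(Z_{ab}(y)-Z_{a\tau(a)}(y)\big)f_{ia}\quad(b\in[k]),
\]
and $P_y=\sym\big(u_0(y)f_0^\top+\sum_bu_b(y)w_b^\top\big)$. For $X\in\cM$, we have
$f_{ia}^\top Xw_b=\mu^X_{ij}(a,b)$ when $b\ne\tau(a)$. When $b=\tau(a)$, the coefficient of $f_{ia}$
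in $u_b(y)$ vanishes. Consequently,
\[
\langle P_y,X\rangle=\sum_{a,b}\mu_{ij}^X(a,b)Z_{ab}(y)=\ell(X,y)-\log G(y),
\qquad\langle P_y,Y\rangle=0 .
\]
Let $\Gamma_y=\|Y^{1/2}P_yY^{1/2}\|_F$. Since $|f_0|_Y=1$, the triangle and Cauchy--Schwarz
inequalities give
\begin{equation}\label{eq:Gamma}
\Gamma_y^2\le\Big(|u_0(y)|_Y+\sum_b|u_b(y)|_Y|w_b|_Y\Big)^2
\le2|u_0(y)|_Y^2+4v\sum_b|u_b(y)|_Y^2 .
\end{equation}
Note that $|\sum_ac_af_{ia}|_Y^2=\sum_a\mu_i(a)c_a^2$ for any coefficients $c_a$. We use this in
two ways.

First, all coefficients of $u_0(y)$ and $u_b(y)$ are at most $B$ in absolute value. So
$\Gamma_y^2\le5kB^2\le\lambda$, and hence $\Gamma_y\le\lambda/2$. Lemma \ref{lem:logdet} below then
gives
\begin{equation}\label{eq:sup}
\sup_{X\in\cM}\{\ell(X,y)-\lambda D_0(X,Y)\}\le\log G(y)+\Gamma_y^2/\lambda .
\end{equation}

Second, by the choice of $\tau$ and the definition of $H$,
\[
\sum_yG(y)|u_0(y)|_Y^2=\sum_a\mu_i(a)\|Z_{a\tau(a)}\|_G^2\le V,\qquad
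\sum_yG(y)|u_b(y)|_Y^2\le H^2 .
\]
With \eqref{eq:v} and \eqref{eq:Gamma}, this yields
$\sum_yG(y)\Gamma_y^2\le2V+16k\kappa V\le18k\kappa V$.

Finally, $e^z\le1+2z$ on $[0,1]$. By \eqref{eq:sup}, the sum in the statement is thus at most
\[
\sum_yG(y)+\frac{36k\kappa V}{\lambda}=\sum_yG(y)+\frac V{(2+B)^2},
\]
which is at most $1$ by \eqref{eq:jensen}. \qed

\subsection{Proof of Proposition \ref{prp:lower}}

Let $n=2m$, $P=W(\cdot\,|\,a',b')$ and $P'=W(\cdot\,|\,a,b)$. Split the nodes into two halves, and
present each of the $m^2$ pairs $(i,j)$ with $i$ in the first half and $j$ in the second. Draw the
outcomes $y_{ij}$ independently from $P$.

Let $A_{ij}=\mathbf 1\{P'(y_{ij})>P(y_{ij})\}$ and $\beta=\E A_{ij}$, and let $J$ be the all-ones
matrix. There are constants $K,c'>0$ such that, with probability tending to one,
\[
\|A-\beta J\|_\op\le K\sqrt m,\qquad\sum_{i,j}A_{ij}\log\frac{P'(y_{ij})}{P(y_{ij})}\ge c'm^2 .
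\]
The first bound is the standard one for matrices with independent, centered, bounded entries
\cite[Theorem 4.4.5]{Ver}. The second follows from the law of large numbers. By Markov's
inequality, $\prod_tq_t(y_t)\le4\prod_tP(y_t)$ with probability at least $3/4$. Fix outcomes for
which all three bounds hold, and let $\varepsilon=1/(16K\sqrt m)$.

Let $(u,v)\in\{0,1\}^m\times\{0,1\}^m$ encode a labeling: $u_i=1$ or $0$ stands for the label $a$
or $a'$, and $v_j=1$ or $0$ for the label $b$ or $b'$. Then $g(x)=\Lambda(1,u,v)^\top$ for a fixed
matrix $\Lambda$. Consider the following law of $(u,v)$:
\begin{itemize}
\item with probability $1/4$, $u$ is uniform and $v=0$;
\item with probability $1/4$, $u=0$ and $v$ is uniform;
\item with probability $\varepsilon\beta$, all coordinates equal $1$;
\item otherwise, all coordinates equal $0$.
\end{itemize}
The second moment matrix $\Sigma$ of $(1,u,v)$ satisfies
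$\Sigma\succeq\frac1{16}\diag(0,I_{2m})$, because of the conditional variances in the first two
cases. Its $(u,v)$ block is $\varepsilon\beta J$. Let $\Sigma'$ be the symmetric matrix obtained by
replacing this block with $\varepsilon A$. The perturbation does not involve the first coordinate
and has operator norm at most $1/16$. So $\Sigma'\succeq0$.

Set $X=\Lambda\Sigma'\Lambda^\top$. The constraints of $\cM$ that involve only one half hold,
because the corresponding moments come from a true distribution. For a presented pair,
$\mu^X_{ij}$ gives to $(a,b)$, $(a,b')$, $(a',b)$ and $(a',b')$ the masses
\[
\varepsilon A_{ij},\qquad\tfrac18+\varepsilon(\beta-A_{ij}),\qquad
\tfrac18+\varepsilon(\beta-A_{ij}),\qquad\tfrac34+\varepsilon(A_{ij}-2\beta).
\]
These are nonnegative for large $m$, so $X\in\cM$. We conclude that
\[
\overline{\Reg}_T\ge\varepsilon\sum_{i,j}A_{ij}\log\frac{P'(y_{ij})}{P(y_{ij})}-\log4
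\ge\frac{c'}{16K}m^{3/2}-\log4 .
\]
Since $\sqrt{nT}=\sqrt2\,m^{3/2}$, this proves the proposition. \qed

\subsection{Proof of Theorem \ref{thm:orth}}

Define the affine function $c_t(X)=\|O_t\|_F^2+d-2\langle O_t,X_{i_tj_t}\rangle$. When
$X_{i_tj_t}$ is orthogonal, it equals the quadratic loss of this block.

\begin{lem}\label{lem:orth}
For all $X,Y\in\cE_d$ with $Y\succ0$, we have $c_t(X)+8M^2D_0(X,Y)\ge\|O_t-Y_{i_tj_t}\|_F^2$.
\end{lem}

\begin{proof}
We drop the index $t$. The singular values $s_1,\dots,s_d$ of $Y_{ij}$ lie in $[0,1]$. With
$v=\sum_l(1-s_l^2)$, we have $c(Y)=\|O-Y_{ij}\|_F^2+v$.

Choose an orthogonal matrix $R$ with $\langle R,Y_{ij}\rangle=\sum_ls_l$. Let $E_i$ be the
$nd\times d$ matrix that selects block $i$, so that $X_{ij}=E_i^\top XE_j$, and set
$U=E_i-E_jR^\top$. Then
\[
\|Y^{1/2}U\|_F^2=2\sum_l(1-s_l)\le2v,\qquad\|Y^{1/2}U\|_\op\le2,\qquad\|Y^{1/2}E_j\|_\op=1 .
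\]
For every $X\in\cE_d$, we have $U^\top XE_j=X_{ij}-R$. Hence $c(Y)-c(X)=\langle P,X-Y\rangle$ with
$P=2\sym(UOE_j^\top)$. The matrix $Y^{1/2}PY^{1/2}$ has operator norm at most $4M\le4M^2$, and
squared Frobenius norm at most $8M^2v$. Lemma \ref{lem:logdet} with $\lambda=8M^2$ gives
$c(Y)-c(X)\le8M^2D_0(X,Y)+v$, which is the claim.
\end{proof}

Let $\Psi_t=\min_{X\in\cE_d}\{\sum_{s\le t}c_s(X)-8M^2\log\det X\}$. Then $\Psi_0=0$, and
$\Psi_{t-1}$ is attained at $X_t$. By \eqref{eq:first} and Lemma \ref{lem:orth},
\[
\Psi_t-\Psi_{t-1}\ge\|O_t-(X_t)_{i_tj_t}\|_F^2\ge\|O_t-\widehat Z_t\|_F^2-\delta_t .
\]
The last step holds because the loss is $4M\sqrt d$-Lipschitz on matrices of operator norm at most
one. So the total loss is at most $\Psi_T+1$.

Let $X^x$ have blocks $x_ix_j^\top$, and let $\alpha=n/(n+T)$. Evaluating the objective at
$(1-\alpha)X^x+\alpha I$, we get
\[
\Psi_T\le\sum_{t=1}^T\|O_t-x_{i_t}x_{j_t}^\top\|_F^2+2\alpha MdT+8M^2nd\log(1/\alpha).
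\]
Since $2\alpha MdT+1\le8M^2nd$, the theorem follows. \qed

\subsection{Proof of Corollary \ref{cor:oracle}}

Suppose that a forecaster for binary outcomes makes forecasts in $(0,1)$, and has regret at most
$R$ with respect to every $\Theta$ in some class, on every sequence of distinct pairs. Order the
pairs lexicographically. For each pair $e$, observed or not, let $\widehat\Theta_e$ be the forecast
for $e$ after the \emph{observed} pairs that precede it. Then
\[
\sum_eS_e\Big(A_e\log\frac{\Theta_e}{\widehat\Theta_e}
+(1-A_e)\log\frac{1-\Theta_e}{1-\widehat\Theta_e}\Big)\le R .
\]
For each $e$, the variables $S_e$, $A_e$ and $\widehat\Theta_e$ are independent. If
$\cK_\Pi(\Theta^*,\Theta)<\infty$, the expectation of the left-hand side is therefore
$\E\cK_\Pi(\Theta^*,\widehat\Theta)-\cK_\Pi(\Theta^*,\Theta)$. It remains to construct the
forecasters. We use the fact that the uniform Bayes mixture of $m$ forecasters has regret at most
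$\log m$ with respect to each of them.

(i) For a fixed cut, the likelihood is maximized by two empirical frequencies. These are fractions
with denominators at most $\binom n2$, so there are at most $n^8$ possible pairs of values. Run the
forecaster of Theorem \ref{thm:cut} for each such pair, and take the Bayes mixture. This gives
$R=3n+8\log n\le6n$.

(ii) Let $m=n^2+\lceil2/\Delta\rceil$, and round the entries of $Q$ up to multiples of $1/m$. They
stay in $[\gamma,1]$, and the entries in a row remain $\Delta/2$ apart. Since $\rho\le1/2$, the
log-likelihood decreases by at most $1/m$ per observation, hence by at most $1$ in total. The
rounded Bernoulli channel satisfies the first condition in \eqref{eq:cond} with
$B=\log(2/\gamma)$, and
\[
h^2\ge\rho\gamma\Delta^2/4,\qquad
H^2\le\rho\log^2(1/\gamma)+4\rho^2\le\rho\big(\log^2(1/\gamma)+2\big).
\]
So $\kappa$ can be chosen independently of $\rho$. Mix the forecasters of Theorem \ref{thm:k} over
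the at most $m^{k^2}$ rounded matrices. Since $T\le n^2$, this gives $R\le Cn\log n$. \qed

\subsection{Technical lemma and running times}\label{sec:tech}

The following is a standard form of Fenchel's inequality for the log-determinant.

\begin{lem}\label{lem:logdet}
Let $X,Y\succ0$, and let $P$ be symmetric with $\|Y^{1/2}PY^{1/2}\|_\op\le\lambda/2$. Then
\[
\langle P,X-Y\rangle\le\lambda D_0(X,Y)+\frac1\lambda\|Y^{1/2}PY^{1/2}\|_F^2 .
\]
\end{lem}

\begin{proof}
Let $Z=Y^{-1/2}XY^{-1/2}$ and $C=Y^{1/2}PY^{1/2}/\lambda$, so that
$D_0(X,Y)=\tr(Z-I)-\log\det Z$. The matrix $(I-C)Z$ has positive eigenvalues, so
$\log\det((I-C)Z)\le\tr((I-C)Z-I)$. Rearranging gives
\[
\langle C,Z-I\rangle\le D_0(X,Y)-\log\det(I-C)-\tr C .
\]
We conclude by applying $-\log(1-c)-c\le c^2$, valid for $|c|\le1/2$, to the eigenvalues of $C$.
\end{proof}

Finally, we check the running times. Each forecaster maximizes concave functions over a bounded
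convex set, to inverse polynomial accuracy. These sets are described by linear and semidefinite
constraints, and have an explicit relative interior point, $I$ or $\bar X$. The ellipsoid method
\cite{GLS} therefore applies, with the following precautions.
\begin{itemize}
\item For Theorem \ref{thm:cut}, $\tr X^{1/2}$ is the maximum of $\tr Z$ over symmetric $Z$ with
$\left(\begin{smallmatrix}X&Z\\Z&I\end{smallmatrix}\right)\succeq0$. The problem is thus a
semidefinite program, whose coefficients satisfy $|l_s(\sigma)|=O(\log(2s))$.
\item For Theorems \ref{thm:k} and \ref{thm:orth}, shrink the feasible set by a factor
$1-\varepsilon$ towards the interior point. This changes the maximum by $\varepsilon$ times a
polynomial in the parameters. On the smaller set, the objective has a Lipschitz constant with
polynomially many bits.
\item For Theorem \ref{thm:orth}, $X\preceq nd\,I$ on $\cE_d$, so $-\log\det$ is
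$(nd)^{-2}$-strongly convex there. Accuracy in value thus gives the required accuracy in Frobenius
norm.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ALO} Allen-Zhu, Z., Liao, Z., and Orecchia, L. (2015). Spectral sparsification and regret
minimization beyond matrix multiplicative updates. In \emph{STOC}.

\bibitem{ACLR} Awasthi, P., Charikar, M., Lai, K.~A., and Risteski, A. (2015). Label optimal regret
bounds for online local learning. In \emph{COLT}. arXiv:1503.02193.

\bibitem{CBL} Cesa-Bianchi, N. and Lugosi, G. (2006). \emph{Prediction, Learning, and Games}.
Cambridge University Press.

\bibitem{Chr} Christiano, P. (2014). Online local learning via semidefinite programming. In
\emph{STOC}. arXiv:1403.5287.

\bibitem{ChrOpen} Christiano, P. (2014). Open problem: Online local learning. In \emph{COLT},
PMLR 35:1290--1294.

\bibitem{GLMZ} Gao, C., Lu, Y., Ma, Z., and Zhou, H.~H. (2016). Optimal estimation and completion
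of matrices with biclustering structures. \emph{Journal of Machine Learning Research}, 17.

\bibitem{GK} Gaucher, S. and Klopp, O. (2019). Maximum likelihood estimation of sparse networks
with missing observations. arXiv:1902.10605.

\bibitem{GLS} Gr\"otschel, M., Lov\'asz, L., and Schrijver, A. (1988). \emph{Geometric Algorithms
and Combinatorial Optimization}. Springer.

\bibitem{GHKM} Guruswami, V., Hsieh, J.-T., Kothari, P.~K., and Manohar, P. (2023). Efficient
algorithms for semirandom planted CSPs at the refutation threshold. In \emph{FOCS}.

\bibitem{HKS} Hazan, E., Kale, S., and Shalev-Shwartz, S. (2012). Near-optimal algorithms for
online matrix prediction. In \emph{COLT}. arXiv:1204.0136.

\bibitem{KLT} Koltchinskii, V., Lounici, K., and Tsybakov, A.~B. (2011). Nuclear-norm penalization
and optimal rates for noisy low-rank matrix completion. \emph{The Annals of Statistics},
39(5):2302--2329.

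\bibitem{MMV} Makarychev, K., Makarychev, Y., and Vijayaraghavan, A. (2015). Correlation clustering
with noisy partial information. In \emph{COLT}.

\bibitem{MHT} Moridomi, K., Hatano, K., and Takimoto, E. (2017). Online linear optimization with
the log-determinant regularizer. arXiv:1710.10002.

\bibitem{NZ} Neu, G. and Zhivotovskiy, N. (2020). Fast rates for online prediction with abstention.
In \emph{COLT}. arXiv:2001.10623.

\bibitem{RFWM} Reid, M.~D., Frongillo, R.~M., Williamson, R.~C., and Mehta, N. (2015). Generalized
mixability via entropic duality. In \emph{COLT}.

\bibitem{Ver} Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.

\bibitem{Vovk} Vovk, V. (1998). A game of prediction with expert advice. \emph{Journal of Computer
and System Sciences}, 56(2):153--173.

\bibitem{WJ} Wainwright, M.~J. and Jordan, M.~I. (2006). Log-determinant relaxation for approximate
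inference in discrete Markov random fields. \emph{IEEE Transactions on Signal Processing},
54(6):2099--2109.

\bibitem{WK} Warmuth, M.~K. and Kuzmin, D. (2010). Bayesian generalized probability calculus for
density matrices. \emph{Machine Learning}, 78:63--101.

\end{thebibliography}
\end{document}
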